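# Universality of ties and the phase diagram of two-colour coalescence on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a standard model of one-dimensional coarsening, the line is coloured by alternating red and blue intervals, and any interval shorter than both its neighbours is recoloured. Holroyd asked which colour takes over when the initial red and blue lengths are independent with different laws. Assuming only finite means, and that one law has no atoms, we show that: (i) if neither colour wins, both rescaled length distributions converge to one universal law; (ii) a colour wins if and only if it holds a fixed advantage in volume at a single sufficiently late time; (iii) some colour wins for an open dense set of initial laws, and the ties form the common boundary of the two winning regions. We also prove that stochastic domination does not prevent defeat and that winning is not transitive. These two statements previously rested on Monte Carlo computations. The main idea is an exponential change of variables which makes the evolution of the Laplace transforms linear and reveals a positivity property valid for all initial laws.

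## 1. Introduction

After a quench, a one-dimensional system with two competing phases breaks into domains. At late times the shortest domain collapses long before any other wall has moved, and its two neighbours merge [11]. This leads to a simple model. Colour the line alternately red and blue, with independent lengths of laws $\mathsf R$ and $\mathsf B$, and keep recolouring intervals that are shorter than both neighbours. Either one colour eventually occupies every point, and *wins*, or every point changes colour infinitely often, which is a *tie*.

The case $\mathsf R=\mathsf B$ is a tie by symmetry, and it is well understood. Its scaling law was computed in [11, 3], and convergence to that law was proved in [6, 10, 5]. For the hierarchical coalescence processes of Faggionato, Martinelli, Roberto and Toninelli [4], as in those works, the key is a scalar transformation that linearizes the evolution of the Laplace transform of the length.

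In 2010 Holroyd asked what happens when $\mathsf R\ne\mathsf B$. The strongest results that we know of are due to Balister, Bollobás, Lee and Narayanan [1], who state the question as Problems 1.1 and 1.2. They determine the winner for certain pairs with a large imbalance, and show that the means do not decide it. With the help of Monte Carlo estimates, they also argue that a stochastically dominant colour can lose and that winning is not transitive. They remark that the methods of the symmetric case seem to be of little use for unequal laws.

We show that these methods do extend. For arbitrary laws with finite means we:

(a) determine the asymptotic state in each outcome, and prove that all ties have the same scaling limit;

(b) give a necessary and sufficient condition for a colour to win;

(c) prove that the two winning regions are open and that their union is dense;

(d) prove the two Monte Carlo claims of [1].

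We do not obtain a closed formula for the set of ties. The constants in (b) come from compactness and are not explicit.

The proof has three steps. First, following [4], we pass to exponential variables. The pair of nonlinear equations for the Laplace transforms becomes a linear $2\times2$ system, and one component of each of two distinguished solutions is always a probability measure. Second, we take limits at large scales. There this positivity makes the imbalance between the colours a harmonic function of a Markov process, and a Liouville theorem forces it to be monotone or constant. Third, we perturb a tie in an exactly solvable way and show that the perturbation excites an unstable mode.

The instability of the symmetric state was studied non-rigorously by Bray and Derrida [2]. The description by stable matchings used below is taken from [1, 8]. The linearization of Riccati equations and Wiener's lemma are classical.

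## 2. Model and results

### 2.1. The coalescence process

A measure on $[0,\infty)$ and its Laplace transform are denoted by the same letter. Thus products are convolutions and $1/s$ is Lebesgue measure. We write $\langle\nu\rangle=\int y\,d\nu$ and $\langle\nu\rangle_{>a}=\int_{(a,\infty)}y\,d\nu$.

A pair $(\mathsf R,\mathsf B)$ of probability laws on $(0,\infty)$ is *admissible* if both have finite mean and at least one has no atoms. Pairs carry the Wasserstein topology $W_1$, that is, weak convergence together with convergence of the means. Put
$$\mathsf X=\mathsf R\mathsf B,\qquad \mu_0=\langle\mathsf X\rangle,\qquad \tau_{\rm in}=\log\mu_0 .$$

We use the following facts [1, Proposition 2.1, Lemmas 3.1 and 3.2]. Provided that every recolourable interval is eventually recoloured, the order of the recolourings is immaterial. Moreover exactly one of the three outcomes has probability one.

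Each wall between two intervals is eventually removed together with a partner. Let $\zeta$ be the distance from a given wall to its partner, and $N(t)=\mathbb P(\zeta>t)$. The *state at time $t$* is obtained by performing all recolourings of length at most $t$. Let $m(t)$ be the density of red minus the density of blue in this state.

By the ergodic theorem, $\mu_0m(t)$ is the expected red length minus blue length, at time $t$, inside a fixed pair of adjacent initial intervals. In particular $m(t)\to1$ if red wins, and $m(t)\to-1$ if blue wins.

A pair is *trivial* if one of the two lengths is almost surely smaller than the other. That colour then loses in one round. For a nontrivial pair, arbitrarily long stretches of each colour are formed by recolourings of bounded length, so $N(t)>0$ for all $t$.

### 2.2. The evolution equations

It is convenient to use the logarithm of the mean length as a clock.

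**Definition 2.1.** A *flow* on $[\tau_{\rm in},\infty)$ or on $\mathbb R$ consists of a nondecreasing right-continuous function $\ell\ge0$, a measurable function $\rho$ with values in $[0,1]$, and probability measures $R_\tau,B_\tau$ on $[\ell(\tau),\infty)$ with $\langle R_\tau\rangle+\langle B_\tau\rangle=e^\tau$. Writing $\beta=1-\rho$ and $z=e^{-s\ell(\tau)}$, they must satisfy, in integrated form,
$$\dot R=\rho(R-z)+\beta(zR^2-R),\qquad \dot B=\beta(B-z)+\rho(zB^2-B).\tag{2.1}$$

Let $x=e^{-\tau}\langle B_\tau\rangle$ be the blue volume fraction, and $M=1-2x$. Dividing (2.1) by $s$ and letting $s\downarrow0$ gives
$$\dot x=(\rho-\beta)\,\ell e^{-\tau},\qquad |\dot x|\le \ell e^{-\tau}\le\min(x,1-x).\tag{2.2}$$

**Theorem 2.2 (Renewal property).** *For a nontrivial admissible pair there is a flow starting from $(\mathsf R,\mathsf B)$ with the following properties. Seen from a surviving wall, the state at time $t$ has independent lengths with laws $R_{\tau(t)}$ and $B_{\tau(t)}$, where $\tau(t)=\tau_{\rm in}-\log N(t)$. Moreover $\zeta$ has the law of $\ell(\tau_{\rm in}+\mathcal E)$, where $\mathcal E$ is a standard exponential variable.*

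In particular $m(t)=M(\tau(t))$ and $e^{\tau(t)}\ge2t$. The state at time $t$ is again an admissible pair, with the same outcome.

### 2.3. The winner

Let $\gamma_E$ be Euler's constant, and put
$$G(s)=\tanh\Big(\frac12\int_1^\infty\frac{e^{-sy}}y\,dy\Big),\qquad \mu_*=4e^{\gamma_E}.$$
This is the scaling law of the symmetric model. It is an absolutely continuous probability law on $[1,\infty)$ with mean $\mu_*/2$.

**Theorem 2.3 (Universality).** *Let $(\mathsf R,\mathsf B)$ be nontrivial and admissible, and let $t\to\infty$.*

*(i) If red wins, then $\mathbb E\zeta<\infty$, and the red length at time $t$, divided by its mean, converges to a standard exponential variable.*

*(ii) In a tie, $m(t)\to0$ and $tN(t)\to\mu_0/\mu_*$. The red and blue lengths at time $t$, divided by $t$, both converge in $W_1$ to $G$.*

**Theorem 2.4 (Criterion).** *For every $\eta\in(0,1)$ there is $\delta>0$ such that, for every admissible pair, red wins if and only if there is a time $t$ with*
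$$m(t)\ge\eta\qquad\text{and}\qquad\langle\mathsf X\rangle_{>\delta t}\le\delta\mu_0 .$$

The second condition only says that $t$ is large compared with the initial lengths. A variant involves the initial laws alone.

**Corollary 2.5.** *There is an absolute constant $c>0$ such that red wins whenever, for some $K\ge1$,*
$$\langle\mathsf R\rangle_{>K\langle\mathsf R\rangle}\le c\langle\mathsf R\rangle\qquad\text{and}\qquad K\langle\mathsf B\rangle\le c\langle\mathsf R\rangle .$$
*In particular, red wins if $\langle\mathsf B\rangle\int y^2\,d\mathsf R\le c^2\langle\mathsf R\rangle^3$.*

**Theorem 2.6 (Phase diagram).** *In the space of admissible pairs, the set of red wins and the set of blue wins are open. The set of ties is the boundary of each of them. Hence some colour wins on an open dense set.*

**Remark.** Let the red lengths equal $1$ and the blue lengths be uniform on $[0,1+\gamma]$. By [1, Theorem 2.6], red wins for $\gamma\le0.1216$ and blue wins for $\gamma\ge6.048$. Theorem 2.6 above shows that some intermediate $\gamma$ gives a tie, and Theorem 2.3 identifies its scaling limit. We do not prove that this $\gamma$ is unique.

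Finally, we prove Claims 2.3 and 2.4 of [1].

**Theorem 2.7.** *(i) For every $K$ there is an admissible pair, won by blue, in which $\mathsf R$ strictly dominates $\mathsf B$ stochastically and $\langle\mathsf R\rangle>K\langle\mathsf B\rangle$.*

*(ii) There are three laws that beat one another cyclically.*

Theorem 2.2 is proved in Section 3. Theorems 2.3 and 2.4 and Corollary 2.5 are proved in Section 5, Theorem 2.6 in Section 6, and Theorem 2.7 in Appendix A.

## 3. Renewal property and linearization: Proof of Theorem 2.2

### 3.1. Lattice laws

Suppose that both laws are carried by $n^{-1}\mathbb N$. We treat the lengths $d=1/n,2/n,\dots$ in turn, recolouring first all red intervals of length $d$ and then all blue ones. Within a stage, the intervals are recoloured in the order of independent uniform marks.

When a fraction $q$ of all red intervals has been recoloured in a red stage, the lengths are still independent. With $z=e^{-sd}$, their laws have changed by
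$$R\mapsto\frac{R-qz}{1-q},\qquad B\mapsto\frac{(1-q)B}{1-qzB}.\tag{3.1}$$
The sum of the means has been divided by $1-q$. As functions of $-\log(1-q)$, the laws (3.1) solve (2.1) with $\rho=1$ and $\ell=d$. Blue stages are symmetric. Concatenating the stages gives a flow for which the conclusions of Theorem 2.2 hold as long as $N(t)>0$.

**Lemma 3.1.** *Let a sequence of admissible or lattice pairs converge weakly to an admissible pair. Let $t$ not be an atom of $\mathsf R$ or $\mathsf B$. Then the law of $\zeta$ and the number $N(t)$ converge. So does the state at time $t$ seen from a surviving wall, if $N(t)>0$. If the means converge, then $m(t)$ converges too.*

*Proof.* Couple the lengths so that they converge almost surely. In the limit, a given wall is removed at the end of a finite sequence of recolourings. The legality of this sequence amounts to finitely many strict inequalities, which persist along the approximation.

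The lattice rule removes the same pairs. Indeed, by induction along the sequence, all walls that could compete for the members of a pair have other partners.

So each wall eventually has its limiting partner. Also $\zeta\neq t$ almost surely, since a sum of lengths of both colours has no atoms. The colour of a point at time $t$ is determined by the partners of the walls within distance $t$. The last claim therefore follows by uniform integrability. ∎

### 3.2. The linear system

For any flow, with $\tau_{\rm in}=-\infty$ allowed, define
$$g_R=\exp\int_{\tau_{\rm in}}^\tau\beta(1-zR),\qquad g_B=\exp\int_{\tau_{\rm in}}^\tau\rho(1-zB),\tag{3.2}$$
$$p_R=Rg_R,\qquad p_B=Bg_B,\qquad \Gamma=p_Rp_B .$$
The integrands in (3.2) lie between $0$ and $se^\tau$. By (2.1), both $(p_R,g_R)$ and $(g_B,p_B)$ solve the linear system
$$\dot P=\rho(P-zQ),\qquad \dot Q=\beta(Q-zP).\tag{3.3}$$
Its trace is $1$. So for finite $\tau_{\rm in}$ the Wronskian is
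$$g_Rg_B-\Gamma=g_Rg_B(1-RB)=e^\tau\,\frac{1-\mathsf X}{\mu_0}.\tag{3.4}$$

The following property is the basis of the whole argument.

**(P)** *The functions $p_R,p_B$ are probability measures on $[\ell(\tau),\infty)$, stochastically nondecreasing in $\tau$. The functions $\bar g_R=(g_R-1)/s$ and $\bar g_B=(g_B-1)/s$ are nonnegative measures, with nonincreasing densities on $(0,\infty)$. If $\tau_{\rm in}$ is finite, then $g_R$ and $g_B$ have total variation at most $2e^{\int\beta}$ and $2e^{\int\rho}$ respectively.*

Lattice flows satisfy (P). We show by induction over the stages that $p_R\ge0$, and that $g_R=e^{\int\beta}\delta_0-\nu$ for some $\nu\ge0$ on $(0,\infty)$.

In a blue stage, $p_R$ is constant and $g_R$ becomes $(g_R-qzp_R)/(1-q)$, which has the required form. In a red stage, $g_R$ is constant and $p_R$ becomes $(p_R-qzg_R)/(1-q)$. The only negative term is an atom at $d$. But the new $p_R$ equals $Rg_R$, whose mass at $d$ is $e^{\int\beta}R\{d\}\ge0$.

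Both measures have total mass one, so $\bar g_R$ is the tail function of $\nu$. Finally,
$$\partial_\tau\frac{1-p_R}s=\rho\Big(z\bar g_R+\frac{z-p_R}s\Big)$$
is a nonnegative measure, which gives the monotonicity. The argument for blue is the same.

### 3.3. Compactness

A flow on $\mathbb R$ is *entire* if it satisfies (P) and
$$g_Rg_B(1-RB)=se^\tau .\tag{3.5}$$
In a flow with finite $\tau_{\rm in}$, a time $\tau$ is *$\delta$-late* if $\langle\mathsf X\rangle_{>\delta e^\tau}\le\delta\mu_0$. In an entire flow, every time counts as $\delta$-late. Shifting $\tau$ by $a$ and dividing lengths by $e^a$ preserves these notions. We call this *rescaling at $a$*.

**Lemma 3.2.** *Consider a sequence of flows satisfying (P). Assume that either (a) the initial pairs converge in $W_1$, or (b) the time $0$ is $\delta_n$-late, with $\delta_n\to0$.*

*Then a subsequence converges to a flow satisfying (P), which is entire in case (b). The convergence holds almost everywhere for $\ell$ and weakly for $\rho$. For each $\tau$, the measures $R,B,p_R,p_B$ converge in $W_1$, and $\bar g_R,\bar g_B$ converge weakly together with their masses.*

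*Proof.* We have $\ell\le e^\tau/2$, $|\dot R|\le1$ and $|\partial_sR|\le e^\tau$, and likewise for $B$. So we can extract limits of $\ell,\rho,R,B$, and pass to the limit in (2.1) and (3.2).

In case (b), lateness gives $\mu_0\le\delta_n/(1-\delta_n)$ and
$$(1-\delta_n)(1-s\delta_n)\le\frac{1-\mathsf X(s)}{s\mu_0}\le1 .$$
Thus (3.4) becomes (3.5).

In both cases the limiting identity, together with $1\le g_Rg_B\le e^{se^\tau}$, shows that the limit of $RB$ has mean $e^\tau$. By Fatou's lemma, the means of $R$ and $B$ converge separately. Hence so do
$$\bar g_R(0)=\int\beta(\ell+\langle R\rangle)\qquad\text{and}\qquad\langle p_R\rangle=\langle R\rangle-\bar g_R(0).$$
Property (P) passes to the limit. ∎

To prove Theorem 2.2, round the lengths up to $n^{-1}\mathbb N$ and apply Lemmas 3.1 and 3.2(a). This gives the claim when $t$ is not an atom of $\mathsf R$ or $\mathsf B$, and right-continuity gives it for all $t$. The resulting flow satisfies (P). ∎

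## 4. Analysis of the evolution equations

Our aim is to classify entire flows. We first state the steps, and then prove them.

**Lemma 4.1.** *In an entire flow, the $k$th moments of $R,B,p_R,p_B$ and the $(k-1)$th moments of $\bar g_R,\bar g_B$ are at most $C_ke^{k\tau}$, with absolute constants $C_k$.*

**Lemma 4.2.** *In an entire flow, either $\ell>0$ and $|M|<1$ everywhere, or, up to exchanging the colours,*
$$\ell\equiv0,\qquad\rho\equiv0,\qquad M\equiv1,\qquad R_\tau=(1+se^\tau)^{-1}.$$

We call the second case *degenerate*. Degenerate states are stable in the following sense.

**Lemma 4.3.** *There are $x_0\in(0,1/4)$ and $\delta_0>0$ such that, in a flow satisfying (P), if $\tau_1$ is $\delta_0$-late and $x(\tau_1)\le x_0$, then*
$$x(\tau_2)+\int_{\tau_1}^{\tau_2}\ell e^{-\tau}\,d\tau\le2x(\tau_1)\qquad\text{for all }\tau_2\ge\tau_1 .$$

Away from the degenerate case, the imbalance solves a linear delay equation.

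**Lemma 4.4.** *In a nondegenerate entire flow, $\ell$ is continuous and strictly increasing, and $\rho$ has a continuous version. There are random times $T_\tau$ such that $h(\tau)=\exp\big(2\int_0^\tau(\rho-\beta)\big)$ satisfies*
$$\mathcal Lh:=\dot h+2\rho\,\big(\mathbb E\,h(T_\tau)-h\big)=0 .\tag{4.1}$$
*For each $\tau_*$ there are $c>0$ and constants $C_\kappa$ such that, for all $\tau\le\tau_*$ and $\kappa,r>0$,*
$$\rho(\tau)\ge c,\qquad \tau-T_\tau\ge c,\qquad \mathbb P(\tau-T_\tau>r)\le C_\kappa e^{-\kappa r}.\tag{4.2}$$
*Moreover, the measure $e^\tau R/(1-RB)$ dominates Lebesgue measure on $(\ell(\tau),\infty)$.*

**Lemma 4.5.** *In a nondegenerate entire flow, if $\dot h$ vanishes at one point, then it vanishes identically.*

**Theorem 4.6.** *Every entire flow is of one of the following types:*

*(i) it is degenerate;*

*(ii) it is symmetric: $\rho\equiv1/2$, $\ell=e^\tau/\mu_*$ and $R_\tau=B_\tau=G(s\ell)$;*

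*(iii) $M$ or $-M$ increases strictly from $0$ to $1$.*

### 4.1. Proof of Lemmas 4.1 and 4.2

Suppose that the moment bounds hold for $R$ and $B$ up to order $k$, as they do for $k=1$. By (3.2), the $j$th derivatives of $\log g_R$ and $\log g_B$ in $s$ are $O(e^{j\tau})$ for $1\le j\le k$. This gives the bounds for $p_R,p_B,\bar g_R,\bar g_B$.

By (3.5), $(1-RB)/s=e^\tau/(g_Rg_B)$. The $k$th derivative of the left side at $0$ is, up to a constant, the $(k+1)$th moment of $RB$. Lemma 4.1 follows by induction.

For Lemma 4.2, note that $|M(\tau)|=1$ forces $\ell(\tau)=0$, by (2.2). So suppose that $\ell(\tau_*)=0$. On $(-\infty,\tau_*]$ we have $z=1$, and $x$ is constant.

By (3.3), $e^{-\tau}(g_R-p_R)$ is constant there. By Lemma 4.1, its limit at $-\infty$ is $s(1-x)$. Hence
$$p_R=1-s(1-x)\int_{-\infty}^\tau\rho\,e^\sigma d\sigma .$$
This is nonnegative for every $s>0$, so $(1-x)\rho=0$ almost everywhere. Similarly $x\beta=0$.

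Thus $x\in\{0,1\}$, say $x=0$. By (2.2), $x$ and $\ell$ vanish on all of $\mathbb R$, so $\tau_*$ is arbitrary. Then $\rho\equiv0$ and $p_R=g_B=B=1$, and (3.5) gives $R$. ∎

### 4.2. Proof of Lemma 4.3

Let $\epsilon=1/(4e^2)$. By Lemmas 3.2 and 4.2, we can choose $x_0,\delta_0$ so that $\int_\tau^{\tau+1}\rho\le\epsilon$ whenever $\tau$ is $\delta_0$-late and $x(\tau)\le3x_0$.

Suppose that $x\le3x_0$ on $[\tau_1,\tau_2]$. Cut this interval into consecutive pieces $I_1,\dots,I_k$, all of length one except $I_1$, which may be shorter. Put $w=\ell e^{-\tau}$. Since $\ell$ is nondecreasing and $w\le x$,
$$\int_{I_j}2\rho w\le2\epsilon e^2\int_{I_{j+1}}w\quad(j<k),\qquad \int_{I_k}2\rho w\le2\epsilon e\,x(\tau_2).$$
As $\dot x=2\rho w-w$, we obtain
$$x(\tau_2)\le x(\tau_1)-\frac12\int_{\tau_1}^{\tau_2}w+\frac12x(\tau_2).$$
This is the claimed inequality. It also shows that $x$ never reaches $3x_0$. ∎

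### 4.3. Proof of Lemma 4.4

Put $A(\tau)=e^{-2\int_0^\tau\rho}$ and $A_B(\tau)=e^{-2\int_0^\tau\beta}$, so that $h=A_B/A$. Consider the finite signed measure
$$u_\tau=\frac{p_Rg_B-1}s=p_R\bar g_B-\frac{1-p_R}s .$$
By (3.5), $u_\tau+1/s=e^\tau R/(1-RB)$ is a nonnegative measure on $[\ell(\tau),\infty)$. By (3.3) and (3.5),
$$\partial_\tau(Au)=\rho A\Big(2\,\frac{1-z\Gamma}s-e^\tau z\Big).\tag{4.3}$$

By (P), there is a nondecreasing process $Y_\tau\ge3\ell(\tau)$ with marginal laws $z\Gamma$. To construct it, add $\ell(\tau)$ to a fixed uniformly chosen quantile of $\Gamma$. Then $(1-z\Gamma)/s$ has density $\mathbb P(Y_\tau>y)$, and Lemma 4.1 gives
$$\mathbb P(Y_\tau>y)\le C_k'\,e^{k\tau}y^{-k}.\tag{4.4}$$

For $\tau\le0$ we have $A(\tau)\le e^{-2\tau}$, while Lemma 4.1 gives $|u_\tau|(y,\infty)\le Ce^{3\tau}y^{-2}$. We may therefore integrate (4.3) from $-\infty$. As measures on $(0,\infty)$,
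$$A(\tau)u_\tau=\Big(\int_{-\infty}^\tau2\rho A\,\mathbb P(Y_\sigma>y)\,d\sigma\Big)dy-\ell_*\big(\rho Ae^\sigma\mathbf 1_{\sigma\le\tau}\,d\sigma\big),\tag{4.5}$$
where $\ell_*$ denotes the image under $\ell$.

On $(\ell(\tau),\infty)$ the last term vanishes, so $u_\tau\ge0$ there. This proves the last assertion of the lemma.

Since $u_\tau$ has no negative atoms, the image measure in (4.5) has no atoms. On $(0,\ell(\tau))$ we have $u_\tau=-dy$. So the image measure has density
$$A(\tau)+\int_{-\infty}^\tau2\rho A\,\mathbb P(Y_\sigma>y)\,d\sigma=\mathbb E A(S_y),\qquad S_y=\inf\{\sigma:Y_\sigma>y\}.$$
The same holds with $\beta,A_B$ in place of $\rho,A$, and with the *same* time $S_y$.

Adding the two statements shows that $\ell$ has neither flat pieces nor jumps, and that its inverse $\tau(y)$ is absolutely continuous. Hence $Y$ is strictly increasing and $S_y$ is continuous in $y$. For almost every $y$, at $\tau=\tau(y)$,
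$$\rho\,e^\tau\tau'(y)=\frac{\mathbb EA(S_y)}{A(\tau)},\qquad \beta\,e^\tau\tau'(y)=\frac{\mathbb EA_B(S_y)}{A_B(\tau)}.\tag{4.6}$$
The right sides are at least $1$, and they are continuous by (4.4). Thus $\ell$ is $C^1$ with $0<\dot\ell\le e^\tau/2$, and $\rho$ has a continuous version.

Let $T_\tau$ have the law of $S_{\ell(\tau)}$ reweighted by $A(S_{\ell(\tau)})$. Then (4.6) gives $\beta h=\rho\,\mathbb Eh(T_\tau)$, which is (4.1).

It remains to prove (4.2). If $|M|$ approached $1$ along a sequence tending to $-\infty$, Lemma 4.3 would give $|M|\equiv1$. So $\sup_{\tau\le\tau_*}|M|<1$. By Lemmas 3.2 and 4.2, $\ell e^{-\tau}$ is then bounded below on $(-\infty,\tau_*]$.

Write $S=S_{\ell(\tau)}$. By (4.4), $\tau-S$ has uniformly bounded exponential moments of every order. So does $\tau-T_\tau$, because $1\le A(S)/A(\tau)\le e^{2(\tau-S)}$.

By (4.6), $\rho\ge(1+\mathbb Ee^{2(\tau-S)})^{-1}$. Finally, $\ell(S)\le\ell(\tau)/3$ and $\dot\ell\le e^\tau/2$ give $\tau-S\ge\ell(\tau)e^{-\tau}$. ∎

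### 4.4. Proof of Lemma 4.5

Suppose that $\dot h(\tau_*)=0$. Let $v\ge0$ satisfy $\mathcal Lv=0$ on $(-\infty,\tau_*]$ and $\dot v(\tau_*)=0$. We claim that, with $c'>0$ independent of $v$,
$$v(\tau)\ge c'v(\tau_1)\qquad\text{for all }\tau_1\le\tau\le\tau_* .\tag{4.7}$$

Choose $L$ such that $\mathbb P(\tau-T_\tau>L)\le1/2$ for all $\tau\le\tau_*$. Choose $\kappa$ such that $c(e^{\kappa c}-4)>\kappa$. Put
$$\tau_2=\tau_1-L,\qquad \phi(\tau)=e^{-\kappa(\tau-\tau_2)},\qquad \psi=(C_\kappa^{-1}+\phi)\mathbf 1_{[\tau_2,\infty)}.$$
For $\tau\in[\tau_1,\tau_*]$, (4.2) gives $\mathbb E\psi(T_\tau)\ge C_\kappa^{-1}-\phi+\frac12e^{\kappa c}\phi$. Hence $\mathcal L\psi>0$ there.

We may assume that $v(\tau_1)>0$. Since $\dot v\le2v$, we have $v\ge a\psi$ on $(-\infty,\tau_1]$, where $a=e^{-2L}v(\tau_1)/(1+C_\kappa^{-1})$.

Suppose that $v-a\psi$ had a negative minimum on $(\tau_1,\tau_*]$. It could not be at $\tau_*$, where the derivative is positive. At an interior minimum we would have $\mathcal L(v-a\psi)\ge0$, which is false. So $v\ge a/C_\kappa$ on $[\tau_1,\tau_*]$, and (4.7) follows.

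Taking $v=h$ shows that $h$ is bounded on $(-\infty,\tau_*]$. Now take $v=h-\inf h$ and $v=\sup h-h$, with the extrema over this half-line. By (4.7), both tend to zero at $-\infty$. So $h$ is constant on $(-\infty,\tau_*]$.

Since $\tau-T_\tau$ is locally bounded below, (4.1) propagates this constant forward in time. ∎

### 4.5. Proof of Theorem 4.6

Consider a nondegenerate flow. By Lemma 4.5, $\beta-\rho$ either vanishes identically or has a constant strict sign.

Suppose first that $\rho\equiv1/2$. Then $x$ is constant and $\partial_\tau\log\frac{1-R}{1+R}=z$. The behaviour at $-\infty$ is given by Lemma 4.1, so
$$\frac{1-R}{1+R}=\frac{1-x}2\,s\exp\Big(\tau-\int_{-\infty}^\tau(1-z)\Big).$$
The same holds for $B$, with $x$ in place of $1-x$. Both left sides tend to $1$ as $s\to\infty$. Hence $x=1/2$ and $R=B$.

Taking the logarithmic derivative in $s$ gives
$$\frac{-2\,\partial_sR}{1-R^2}=\frac1s-\int_{-\infty}^\tau\ell e^{-s\ell}\,d\sigma .$$
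The left side is a measure on $[\ell(\tau),\infty)$, and the integral is an atomless measure on $(0,\ell(\tau)]$. So both sides equal $e^{-s\ell(\tau)}/s$. Integrating gives $R=G(s\ell)$, and comparing means gives $\ell=e^\tau/\mu_*$. This is case (ii).

Suppose now that $\beta>\rho$, so that $M$ is strictly increasing. Rescaling at times tending to $\pm\infty$ produces entire flows with constant $M$. By (2.2), these are degenerate or symmetric. So the limits of $M$ lie in $\{-1,0,1\}$.

Lemma 4.3 excludes the limit $-1$ at $-\infty$. Hence $M$ increases from $0$ to $1$. The case $\beta<\rho$ is symmetric. ∎

## 5. The winner: Proofs

### 5.1. A late advantage is decisive

**Proposition 5.1.** *For every $\eta\in(0,1)$ there is $\delta\in(0,1)$ with the following property. If the flow of a nontrivial admissible pair has $M(\tau)\ge\eta$ at some $\delta$-late time, then red wins, $\mathbb E\zeta<\infty$, and $M\to1$.*

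*Proof.* Suppose first that $x\le x_0$ at some $\delta_0$-late time. By Lemma 4.3, $x\le2x_0<1/2$ at all later times, and
$$\mathbb E\zeta=\mu_0\int\ell e^{-\tau}\,d\tau<\infty .$$
The Borel–Cantelli lemma and the law of large numbers then show that each point lies between only finitely many pairs of partners. So the outcome is not a tie. It is not a blue win either, since $m(t)$ stays positive. Thus red wins and $m(t)\to1$, and Lemma 4.3 gives $M\to1$.

If the proposition were false, there would be counterexamples with $\delta_n\to0$. Rescale each at the late time in question. By Lemma 3.2, a subsequence converges to an entire flow with $M(0)\ge\eta$.

By Theorem 4.6, this flow has $x(T)<x_0$ for some $T>0$. The same then holds for the $n$th flow when $n$ is large, contradicting the first paragraph. ∎

### 5.2. Asymptotic state: Proof of Theorem 2.3

For a given pair and any $\delta$, all sufficiently large times are $\delta$-late.

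If red wins, Proposition 5.1 gives $\mathbb E\zeta<\infty$ and $M\to1$. Every limit of the flow rescaled at large times is then degenerate, and (i) follows from Lemma 4.2.

In a tie, Proposition 5.1 applied to both colours gives $M\to0$. Every limit is then the symmetric flow. Its function $\ell$ is continuous, so $e^{\tau(t)}/t\to\mu_*$. This proves (ii). ∎

### 5.3. Conditions for victory: Proof of Theorem 2.4 and Corollary 2.5

The condition in Theorem 2.4 is necessary because $m(t)\to1$ when red wins.

For a nontrivial pair, it is sufficient by Proposition 5.1, since $e^{\tau(t)}\ge2t$. A trivial pair won by blue has $m(t)\le m(0)\le0$, so it cannot satisfy the condition.

For the corollary, take $\delta$ corresponding to $\eta=1/2$, and put $c=\delta/8$. Since $\langle\mathsf B\rangle<\langle\mathsf R\rangle$, we may assume that the pair is nontrivial. Define $\tau$ by $\delta e^\tau=2K\langle\mathsf R\rangle$. Then
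$$\langle\mathsf X\rangle_{>\delta e^\tau}\le2\langle\mathsf R\rangle_{>K\langle\mathsf R\rangle}+2\langle\mathsf B\rangle\le\delta\mu_0 ,$$
so $\tau$ is $\delta$-late. By (2.2),
$$x(\tau)\le e^\tau\langle\mathsf B\rangle/\mu_0^2\le2c/\delta=1/4 .$$
Proposition 5.1 applies. For the last assertion, take $K=\int y^2d\mathsf R/(c\langle\mathsf R\rangle^2)$. ∎

## 6. Instability of ties: Proof of Theorem 2.6

### 6.1. Openness

Let red win, and take $\delta$ corresponding to $\eta=1/2$. Choose $t$, not an atom of either law, such that $m(t)>1/2$ and $\langle\mathsf X\rangle_{>\delta t/2}<\delta\mu_0$. By Lemma 3.1, all nearby pairs satisfy the condition of Theorem 2.4. So red wins are open, and by symmetry so are blue wins.

### 6.2. Perturbations of the symmetric state

Write $\|\cdot\|$ for total variation, and $\|\nu\|_*=\int(1+y)\,d|\nu|$.

We use Wiener's lemma [7, Chapter 2]. If $\phi\in L^1(\mathbb R)$ and the transform of $\delta_0+\phi$ has no zero on the imaginary axis, then $\delta_0+\phi$ has a convolution inverse in $\delta_0+L^1$. The inverse is carried by $[0,\infty)$ if $\phi$ is, and if there is no zero with $\operatorname{Re}s\ge0$.

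Apply this to $(1-X)/s+1-X$, where $X$ is an absolutely continuous law with finite mean. We find that
$$\omega_X=\frac s{(1+s)(1-X)}$$
is a finite measure, with total mass $1/\langle X\rangle$. It depends continuously on $X$, from $\|\cdot\|_*$ to $\|\cdot\|$. Consequently, for signed measures $J$ of total mass zero,
$$\frac J{1-X}=\omega_X\Big(\frac Js+J\Big)\tag{6.1}$$
is a finite measure, depending continuously on $(J,X)$ in the same sense.

Put $F=\mu_*G/(1-G^2)$ and $f=\mu_*G^2/(1-G^2)$. In the symmetric flow at the time when $\ell=1$, (3.5) gives $f=\Gamma/s$. Together with Lemma 4.4, this yields
$$F\ge1\ \text{ on }(1,\infty),\qquad f\le1,\qquad f\text{ is nondecreasing}.\tag{6.2}$$
These are the upper and lower bound functions of the linear sieve [9].

**Proposition 6.1.** *Let $\mathsf R^n,\mathsf B^n$ be absolutely continuous laws on $[1,\infty)$ converging to $G$ in $\|\cdot\|_*$. Suppose that $(\mathsf B^n-\mathsf R^n)/\delta_n\to\Delta$ in $\|\cdot\|_*$, where $\delta_n>0$. If $D=\Delta/(1-G^2)$ is a nonzero nonnegative measure, then $(\mathsf R^n,\mathsf B^n)$ is not a tie for large $n$.*

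*Proof.* Passing to a subsequence, suppose that all these pairs are ties.

*Step 1: a Volterra equation.* For the state at time $t$ of the $n$th process, put
$$K^n_t=\frac{R+B-2e^{-st}RB}{1-RB}.$$
This is a finite measure on $[t,\infty)$. Since $\zeta$ has no atoms, $\ell$ is strictly increasing. By (2.1),
$$\partial_\tau\frac{B-R}{1-RB}=(\beta-\rho)\big(K^n_{\ell(\tau)}-z\big).$$
Let $\varepsilon^n=\ell_*((\beta-\rho)d\tau)$ and $D^n=(\mathsf B^n-\mathsf R^n)/(1-\mathsf X^n)$. Integrating over all $\tau$ gives
$$\varepsilon^n=D^n+\int K^n_t\,\varepsilon^n(dt).\tag{6.3}$$
By (6.1), $D^n/\delta_n\to D$ in total variation. By Theorem 2.3, $|\varepsilon^n|[1,t]=O(\log t)$ for each $n$.

The process started from $(G,G)$ is, at time $t$, its own dilation by $t$. This follows from Lemma 3.1 and Theorem 2.3 applied to any symmetric pair. Its kernel $K_t$ is therefore the dilation by $t$ of the density
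$$k(y)=\frac2{\mu_*}\big(F(y)-f(y-1)\big)\ge0,\qquad y\ge1 .$$
Letting $s\downarrow0$ in its transform gives $\int k=1+2/\mu_*>1$.

*Step 2: $\eta_n:=\sup_{t\ge1}\|K^n_t-K_t\|\to0$.* It suffices to consider sequences $t_n$ that are bounded or tend to infinity.

Let $t_n\le T$. Couple the initial lengths with those of $(G,G)$, so that they agree on any fixed window with probability tending to one. As in Lemma 3.1, the intervals next to a given wall, at all times up to $T$, are determined by a finite random window.

So the two states at time $t_n$ are close in total variation, and so are the values of $N(t_n)$. The latter determine the means of $RB$, so the states are also close in $\|\cdot\|_*$. Now apply (6.1).

Let $t_n\to\infty$. By Proposition 5.1, Lemma 3.2 and Theorem 4.6, the flows rescaled at $\tau=\tau(t_n)$ converge to the symmetric flow. By (3.4) and (6.1),
$$K^n_{t_n}=(\mu_0\,\omega_{\mathsf X^n})\,e^{-\tau}\Big(\frac Js+J\Big),\qquad J=p_Rg_B+p_Bg_R-2e^{-st_n}\Gamma .$$
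The first factor has mass one and converges in total variation. After rescaling, it acts as an approximate identity. By (P),
$$e^{-\tau}\|J\|\le C\big(e^{-\int\beta}+e^{-\int\rho}\big)\to0 .$$
Finally,
$$\frac Js=p_R\bar g_B+p_B\bar g_R-\frac{1-p_R}s-\frac{1-p_B}s+2\,\frac{1-e^{-st_n}\Gamma}s .$$

After rescaling, the three tail functions and $\bar g_R,\bar g_B$ are monotone densities, which converge weakly together with their masses. The limits have no atom at $0$, because $g_R=g_B=(se^\tau/(1-R^2))^{1/2}=o(s)$ in the symmetric flow. So these densities converge almost everywhere, and hence in $L^1$.

Convolution with the weakly convergent laws $p_R,p_B$ preserves $L^1$ convergence. By (3.5), the limit of $e^{-\tau}J/s$ is the kernel of the symmetric flow. This completes Step 2.

*Step 3: the unstable mode.* Choose $\alpha>0$ with $\int y^{-\alpha}k(y)\,dy=1$. The function $w\mapsto\int y^{-w}k$ is nonconstant and analytic for $\operatorname{Re}w>0$. So there is $\alpha'\in(0,\alpha)$ such that it omits the value $1$ on the line $\operatorname{Re}w=\alpha'$.

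Let $\mathcal K\varepsilon=\int K_t\,\varepsilon(dt)$, and $\|\varepsilon\|_{\alpha'}=\int y^{-\alpha'}d|\varepsilon|$. By Wiener's lemma in the variable $\log y$, the operator $1-\mathcal K$ has a bounded inverse for this norm.

Since $K^n_t-K_t$ is carried by $[t,\infty)$, equation (6.3) gives
$$\|\varepsilon^n\|_{\alpha'}\le C\|D^n\|+C\eta_n\|\varepsilon^n\|_{\alpha'} .$$
The left side is finite by Step 1, and is therefore $O(\delta_n)$.

Now integrate (6.3) against $y^{-\alpha}$. The contributions of $\varepsilon^n$ and $\mathcal K\varepsilon^n$ cancel, leaving
$$\Big|\int y^{-\alpha}dD^n\Big|\le\eta_n\|\varepsilon^n\|_{\alpha'}=o(\delta_n).$$
This contradicts $\int y^{-\alpha}dD>0$. ∎

### 6.3. Every tie is a limit of wins

Let $(\mathsf R,\mathsf B)$ be a tie. Fix a small $\delta>0$, let $L$ be large and not an atom of either law, and put $\theta=\delta/L$. Let $\nu$ be uniform on $[1,2]$. We tilt both laws and place the missing mass on long red intervals:
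$$\mathsf R'(s)=\mathsf B(\theta)\mathsf R(s+\theta)+(1-\mathsf X(\theta))\,\nu(Ls),\qquad \mathsf B'(s)=\frac{\mathsf B(s+\theta)}{\mathsf B(\theta)}.$$
This pair is admissible. Its distance from $(\mathsf R,\mathsf B)$ is at most $2\delta\mu_0+o(1)$ as $L\to\infty$.

Its state at time $L$ can be computed exactly. For lattice laws, and up to normalization, a complete red stage (3.1) is the map
$$(R,B)\mapsto\Big(R-az,\ \frac B{1-azB}\Big),\qquad a=R\{d\}.$$
This map commutes with $s\mapsto s+\theta$ and with $(R,B)\mapsto(bR,B/b)$ for constants $b>0$. Its coefficients for $d\le L$ ignore any mass beyond $L$. The same is true of blue stages.

Hence, up to time $L$, the perturbed laws are governed by the *unperturbed* system (3.3), evaluated at $s+\theta$. By linearity, they are proportional at time $L$ to
$$\frac{(1-\lambda\mathsf B)p_R+\lambda g_B}{(1-\lambda\mathsf B)g_R+\lambda p_B}\qquad\text{and}\qquad\frac{p_B}{g_B},\tag{6.4}$$
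where $\mathsf B,p_R,p_B,g_R,g_B$ are evaluated at $s+\theta$, and
$$\lambda=\frac{(1-\mathsf X(\theta))\,\nu(Ls)}{\mathsf B(\theta)\,(1-\mathsf X(s+\theta))}.$$
By Lemmas 3.1 and 3.2, (6.4) extends to general laws.

Divide lengths by $L$ and let $L\to\infty$. The unperturbed flow converges to the symmetric one, and $\lambda\to\delta\nu(s)/(s+\delta)$. With $G_\delta(s)=G(s+\delta)$, the normalized laws (6.4) converge to
$$R^\delta=G(\delta)\,\frac{G_\delta+H}{1-H},\qquad B^\delta=\frac{G_\delta}{G(\delta)},\qquad\text{where } H=\delta\nu\,\frac{1-G_\delta}{s+\delta}.$$
All the ingredients are holomorphic and locally bounded near $s=0$. So the means converge as well.

The measure $H$ is nonnegative, absolutely continuous and carried by $[1,\infty)$, with mass $1-G(\delta)$. Thus $R^\delta,B^\delta$ are absolutely continuous laws on $[1,\infty)$. As $\delta\to0$ they converge to $G$ in $\|\cdot\|_*$, and in the same norm
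$$\frac{B^\delta-R^\delta}\delta\longrightarrow\mu_*G-\frac{\nu(1-G^2)}s .$$
The corresponding measure $D$ has density $F(y)-\nu[0,y]$. By (6.2), it is nonnegative and nonzero.

By Proposition 6.1, some colour wins $(R^\delta,B^\delta)$ for every small $\delta$. By openness, the same colour wins $(\mathsf R',\mathsf B')$ for large $L$.

Placing the long intervals in blue instead leads to the limit $(B^\delta,R^\delta)$, and so to a win for the other colour. Every tie is therefore in the closure of both winning regions. These regions are open and disjoint, so Theorem 2.6 follows. ∎

## Appendix A. Two counterexamples: Proof of Theorem 2.7

### A.1. Domination

Let $\nu_1,\nu_2$ be uniform on $[0.1,0.2]$ and $[0.6,0.7]$ respectively. In each of the pairs
$$\mathcal P_1=\big((1-\delta)G+\delta\nu_2,\ (1-\delta)G+\delta\nu_1\big),\qquad \mathcal P_2=\big((1-\delta)G+\delta G^3,\ G\big),$$
red strictly dominates blue. We show that blue wins at least one of them when $\delta$ is small.

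In $\mathcal P_1$, recolour all blue intervals shorter than $1$, and then all remaining red intervals shorter than $1$. Two applications of (3.1), with $z$ replaced by $\nu_1$ and $\nu_2$, give absolutely continuous laws on $[1,\infty)$:
$$R_1=G+\delta(\nu_1G^2-G)+O(\delta^2),\qquad B_1=G+\delta(\nu_2G^2-G)+O(\delta^2).$$
The errors are in $\|\cdot\|_*$.

For the exchanged pair $(B_1,R_1)$, the measure $D$ of Proposition 6.1 is $(\nu_1-\nu_2)f/\mu_*$. It is nonnegative by (6.2), and it is nonzero. For $\mathcal P_2$ we have $D=G$.

Proposition 6.1 applies along any sequence of convex combinations of these two pairs. So for small $\delta$ the segment joining them contains no tie. By openness, both endpoints have the same winner. If it is blue, then blue wins $\mathcal P_2$. If it is red, then blue wins $\mathcal P_1$.

It remains to increase the ratio of the means. Let $(\mathsf R,\mathsf B)$ be a blue win with red strictly dominating; such a pair is nontrivial. Take $c$ from Corollary 2.5. Choose $K_0\ge1$ with $\mathbb E[\mathcal E;\mathcal E>K_0]<c$, and $\epsilon\in(0,c/K_0)$.

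Add $L$ to each red length, independently with probability $\epsilon\mu_0/L$. This preserves domination and multiplies $\mu_0$ by $1+\epsilon$.

Fix a time $t$ that is not an atom of either law, and let $L\to\infty$. The value $N(t)$ and the blue law at time $t$ converge to their unperturbed values, by Lemma 3.1. The blue mean converges as well, since the enlarged intervals are still entirely red at time $t$. The red mean at time $t$ increases by $\epsilon e^{\tau(t)}+o(1)$.

By Theorem 2.3(i), if $t$ is large and then $L$ is large, the state at time $t$ satisfies Corollary 2.5 with the colours exchanged and $K=K_0$. So blue still wins. Since $\epsilon$ is absolute and $\mathsf B$ is unchanged, iteration proves (i). ∎

### A.2. Intransitivity

By (i) and openness, there are atomless laws $P_1,P_2$, compactly supported in $(0,\infty)$, such that $P_1$ beats $P_2$ and $\langle P_2\rangle>6c^{-4}\langle P_1\rangle$. Choose $\epsilon>0$ below both supports, and put
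$$v=2c^{-2}\langle P_1\rangle,\qquad P_3=(1-q)\delta_\epsilon+q\,\delta_{v/q}.$$

Play $P_3$ against $P_i$, and first recolour all intervals of length $\epsilon$. The remaining intervals of $P_3$ have length $v/q$. Those of $P_i$ are geometric sums, with mean between $\langle P_i\rangle/q$ and $2\langle P_i\rangle/q$. For small $q$, their second moment is at most three times their squared mean.

By the last assertion of Corollary 2.5, $P_3$ beats $P_1$, because $2\langle P_1\rangle\le c^2v$. By the same assertion, $P_2$ beats $P_3$, because $3v\le c^2\langle P_2\rangle$. This proves (ii). ∎

## References

[1] P. Balister, B. Bollobás, J. Lee and B. Narayanan. Coalescence on the real line. *Trans. Amer. Math. Soc.* 371 (2019), 1583–1619. Statement numbers refer to arXiv:1610.07430.

[2] A. J. Bray and B. Derrida. Exact exponent λ of the autocorrelation function for a soluble model of coarsening. *Phys. Rev. E* 51 (1995), R1633–R1636.

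[3] A. J. Bray, B. Derrida and C. Godrèche. Non-trivial algebraic decay in a soluble model of coarsening. *Europhys. Lett.* 27 (1994), 175–180.

[4] A. Faggionato, F. Martinelli, C. Roberto and C. Toninelli. Universality in one-dimensional hierarchical coalescence processes. *Ann. Probab.* 40 (2012), 1377–1435.

[5] A. Faggionato, C. Roberto and C. Toninelli. Universality for one-dimensional hierarchical coalescence processes with double and triple merges. *Ann. Appl. Probab.* 24 (2014), 476–525.

[6] T. Gallay and A. Mielke. Convergence results for a coarsening model using global linearization. *J. Nonlinear Sci.* 13 (2003), 311–346.

[7] G. Gripenberg, S.-O. Londen and O. Staffans. *Volterra Integral and Functional Equations.* Cambridge Univ. Press, 1990.

[8] A. E. Holroyd, R. Pemantle, Y. Peres and O. Schramm. Poisson matching. *Ann. Inst. Henri Poincaré Probab. Stat.* 45 (2009), 266–287.

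[9] W. B. Jurkat and H.-E. Richert. An improvement of Selberg's sieve method I. *Acta Arith.* 11 (1965), 217–240.

[10] G. Menon, B. Niethammer and R. L. Pego. Dynamics and self-similarity in min-driven clustering. *Trans. Amer. Math. Soc.* 362 (2010), 6591–6618.

[11] T. Nagai and K. Kawasaki. Statistical dynamics of interacting kinks II. *Physica A* 134 (1986), 483–521.
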